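\documentclass[11pt, letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,times}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\DontPrintSemicolon

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}
\newtheorem{hypothesis}{Hypothesis}

\def\eps{\varepsilon}
\def\tO{\tilde{O}}
\newcommand{\rt}{\rightsquigarrow}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\E}{\mathbb{E}}

\title{The approximability of the reachability diameter\\ of a directed graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The reachability diameter of a directed graph is its largest finite distance. Unlike the usual diameter, it remains meaningful when the graph is not strongly connected. Bals et al.\ [2026] recently showed that it is conditionally hard to approximate within any factor in weighted graphs, and within a factor below $2$ in unweighted graphs. For unweighted $m$-edge, $n$-node graphs, the known algorithms that run in $O(mn^{1-\eps})$ time lose a polynomial factor. The girth, the diameter and the min-diameter all have constant factor approximations in this much time. Does the reachability diameter have one as well?

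We show that under the Strong Exponential Time Hypothesis (SETH) it does not, and that a polynomial factor is both necessary and sufficient. First, for every $\eps\in(0,1]$, no $O(n^{2-\eps})$ time algorithm achieves an $n^{\eps^2/300}$-approximation, even in unweighted DAGs of constant degree. Second, with a sample-and-filter technique resembling the one that Dalirrooyfard and Vassilevska Williams used for the directed girth, we obtain a combinatorial $\alpha$-approximation algorithm running in $(m+mn/\alpha^3)n^{o(1)}$ time. This gives an $n^{1/3}$-approximation in almost linear time, whereas shortcut sets give $n^{1/2+o(1)}$.

Finally, we consider graphs of width $w$, where a $2$-approximation can be computed in $\tO(wm)$ time. We show that under SETH this is optimal for sparse graphs of every polynomial width, even for $n^{o(1)}$-approximation.
\end{abstract}

\section{Introduction.}
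A natural way to measure how spread out a directed graph is, is to ask for the length of its longest shortest path. Writing $u\rt v$ when $u$ can reach $v$, this is the {\em reachability diameter}
\[D(G)=\max\{d(u,v)~|~u\rt v\}.\]
It is the number of rounds needed by the slowest breadth-first search (BFS) in the graph, and it is the quantity that shortcut sets are designed to reduce \cite{hesse,fineman,jls}. In an $m$-edge, $n$-node unweighted graph it can be computed in $O(mn)$ time by running BFS from every vertex.

When the graph is strongly connected, $D(G)$ is the ordinary diameter, whose approximability is well understood. Under SETH, computing it exactly in sparse graphs needs $n^{2-o(1)}$ time \cite{rv}. One search to and from an arbitrary vertex gives a $2$-approximation, and this factor is conditionally optimal in near-linear time \cite{li,dw}.

Several other distance parameters make sense without strong connectivity, and they too have turned out to have fast constant factor approximations. The min-diameter can be approximated within a constant in near-linear time \cite{cz,kirk}. For the girth, Chechik et al.\ \cite{clrs} gave a $3$-approximation in $\tO(m\sqrt n)$ time, and Dalirrooyfard and Vassilevska Williams \cite{dvw} improved the factor to $2+\eps$, and to $2$ in $\tO(mn^{3/4})$ time for unweighted graphs. These girth algorithms {\em sample and filter}. They search from a random sample of vertices. Either a sample lands near a short cycle, or the distances to the samples rule out most vertices, and a BFS restricted to the remaining ones is cheap.

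The fine-grained study of the reachability diameter was initiated by Bals, Blikstad, Dadush, Nazari and Schmidt \cite{bals}. They gave conditional lower bounds against any approximation in weighted graphs, and against factors below $2$ in unweighted graphs. They also gave additive approximations for unweighted graphs, and constant factor approximations for DAGs of bounded width and for graphs of bounded treewidth. For general unweighted graphs a wide gap remains. Searching from $\tO(n/\alpha)$ random vertices gives an $\alpha$-approximation in $\tO(mn/\alpha)$ time. The searches made by the shortcut construction of Jambulapati, Liu and Sidford \cite{jls} give an $n^{1/2+o(1)}$-approximation in almost linear time. To our knowledge no better factor was known in almost linear time, and a $2$-approximation in linear time had not been ruled out.

Which approximation factors, then, can be achieved for unweighted graphs in $O(mn^{1-\eps})$ time? The hardness of the weighted problem offers little guidance. A single heavy edge can make the weighted diameter large, and it is easy to hide. An unweighted shortest path of length $D$ is much more conspicuous, since every one of its $D+1$ vertices is at distance at least $D/2$ to or from one of its ends.

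\subsection{Our results}
Throughout, an $\alpha$-approximation is a value between $D(G)/\alpha$ and $D(G)$. In Section~\ref{sec:hardness} we show that a long shortest path can nevertheless be hidden.

\begin{theorem}\label{thm:lower}
Let $0<\eps\leq 1$. Under SETH, no $O(n^{2-\eps})$ time algorithm computes an $n^{\eps^2/300}$-approximation of the reachability diameter, even in unweighted $n$-node DAGs whose in-degrees and out-degrees are at most $2$.
\end{theorem}

In particular, for every constant, polylogarithmic or $n^{o(1)}$ factor, running BFS from all vertices is essentially optimal in sparse graphs. The hard instances have reachability diameter either $O(\log n)$ or $n^{\Omega(\eps^2)}$. So it is hard even to check, very roughly, whether a proposed shortcut set does its job.

Polynomial factors are therefore the right target. In Section~\ref{sec:alg} we give a sample-and-filter algorithm for paths, and improve the running time for every factor up to $n^{1/3}$.

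\begin{theorem}\label{thm:upper}
For every $1\leq\alpha\leq n^{1/3}$, there is a randomized algorithm that whp computes an $\alpha$-approximation of the reachability diameter of an unweighted directed graph, in $(m+mn/\alpha^3)\cdot 2^{O(\sqrt{\log n})}$ expected time.
\end{theorem}

For example, with $\alpha=n^{1/6}$ the running time is $mn^{1/2+o(1)}$, compared to $\tO(mn^{5/6})$ for plain sampling. With $\alpha=n^{1/3}$ it is almost linear. The algorithm also returns a pair of vertices whose distance is its estimate.

Together the two theorems answer the question above: under SETH, sparse graphs admit an $\alpha$-approximation in truly subquadratic time exactly when $\alpha$ is polynomial in $n$. They do not determine the exponent of the running time. For $\alpha=n^\gamma$ with $\gamma$ small, it lies between $2-O(\sqrt\gamma)$ and $2-3\gamma$.

\medskip
\noindent{\bf Graphs of small width.}
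The {\em width} of a directed graph is the size of a largest set of vertices none of which reaches another. Bals et al.\ \cite{bals} showed that small width makes the problem easier in DAGs. Our reduction shows exactly how much easier.

\begin{theorem}\label{thm:width}
In directed graphs of width $w$ with nonnegative edge weights, the reachability diameter can be $2$-approximated in $\tO(wm)$ time. Under SETH, for all $\beta\in(0,1)$ and $\eps>0$ there is a $\gamma>0$ such that no $O((wn)^{1-\eps})$ time algorithm computes an $n^\gamma$-approximation in unweighted DAGs with $O(n)$ edges and width at most $w=n^\beta$.
\end{theorem}

The algorithm here is a standard divide and conquer on chains, included in Section~\ref{sec:width} for completeness. The contribution is the matching lower bound.

\medskip
\noindent{\bf Techniques and credit.}
The algorithm of Theorem~\ref{thm:upper} combines two parts, which have counterparts in the unweighted girth algorithm of \cite{dvw}: a random sample hits any long path, and a pair-counting argument shows that few vertices pass a random filter. That argument is the set reduction lemma of \cite{dvw}, which they trace to \cite{clrs}. The particular filter we use, its recursive application, and the accounting of how it cuts a path come from the parallel reachability algorithms of Fineman \cite{fineman} and Jambulapati et al.\ \cite{jls}. Our observation is that the two parts multiply. A shortcut set has to treat every piece of a path, whereas we only have to find one piece. We can therefore stop filtering early, having gained a factor of $\alpha^2$, and gain another factor of $\alpha$ by sampling the sources.

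The lower bound needs other tools. A sample that lies between the two ends of a long shortest path reveals it, so a hard instance needs very many long paths with almost nothing between their ends. Such path systems are known from lower bounds for shortcut sets and spanners. They go back to Behrend \cite{behrend}, Hesse \cite{hesse} and Abboud and Bodwin \cite{ab}, and we use a paraboloid version in the style of Lu et al.\ \cite{lvwx}. Vertices representing clauses come from Roditty and Vassilevska Williams \cite{rv}, and changing an assignment one block at a time comes from Backurs et al.\ \cite{brsvw}. The new step is to add a sparse set of bypasses that shortens {\em every} path except those that encode satisfying assignments.

\section{Preliminary Lemmas}
Logarithms are base $2$, every vertex reaches itself, and whp means with probability $1-1/\mathrm{poly}(n)$. In our algorithms we assume that $m\geq n$ and that there are no self-loops. A vertex set $U$ is {\em convex} if every path between two vertices of $U$ stays in $U$. Distances in $G[U]$ are then the same as in $G$.

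We need two lemmas. The first reduces degrees, much as in \cite{dvw}, and is proved in the appendix.

\begin{lemma}\label{lem:degree}
Given an unweighted DAG $G$ with $n$ nodes and $m\geq 2$ edges, in $O(m+n)$ time we can build an unweighted DAG $G'$ on $O(m+n)$ nodes, with in-degrees and out-degrees at most $2$, such that $D(G)\leq D(G')\leq O((D(G)+2)\log m)$.
\end{lemma}

The second is the set reduction lemma, stated for an abstract relation and in expectation. For the girth, a sample $r$ eliminates a vertex $x$ when $d(x,r)$ is large. We will use a different relation.

\begin{lemma}\label{lem:reduce}
Let $X$ be a finite set with a relation ``eliminates'', such that for all $x,r\in X$, including $x=r$, at least one of the two eliminates the other. Sample each element of $X$ independently with probability $p>0$. Then the expected number of elements not eliminated by any sampled element is at most $2/p$.
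\end{lemma}

\begin{proof}
Sort the elements by their numbers of eliminators, $e_1\leq e_2\leq\cdots$. Among the first $j$ elements there are at least $j+\binom j2$ ordered pairs in which the first eliminates the second. Hence $je_j\geq j+\binom j2$, and $e_j\geq j/2$. The $j$th element survives with probability $(1-p)^{e_j}\leq e^{-pj/2}$, and $\sum_{j\geq 1}e^{-pj/2}\leq 2/p$.
\end{proof}

\section{$\alpha$-Approximation in Unweighted Graphs}\label{sec:alg}
In this section we prove Theorem~\ref{thm:upper}. Algorithm~\ref{alg:main} gives the pseudocode. It maintains a family of disjoint convex sets, called {\em classes}, and refines them for $L$ levels. It then runs BFS from a random set of sources, each restricted to its own class. The output is the largest distance seen by any search. All searches take place in convex sets, so the output is a true distance and never exceeds $D=D(G)$.

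We will show that the classes quickly become cheap to search, while most of a longest shortest path remains in long pieces.

\subsection{The filter.}
Let $U$ be convex. Procedure $\textsc{Filter}(U,p)$ makes each vertex of $U$ a {\em pivot} independently with probability $p$, and runs BFS to and from every pivot in $G[U]$. The {\em signature} of $x\in U$ is the pair consisting of the set of pivots that reach $x$ and the set of pivots that $x$ reaches. Vertices that are strongly connected to a pivot are dropped. The others are grouped into classes by signature.

The new classes are convex. Indeed, along any path the first set of the signature can only grow and the second can only shrink. If the two ends have the same signature, then so does every vertex between them.

Let $\sigma$ be a path in $U$ from $a$ to $b$, possibly a single vertex. A vertex $x\in U$ is {\em after} $\sigma$ if $a\rt x$, and {\em before} $\sigma$ if $x\rt b$. It is {\em related} to $\sigma$ if at least one of these holds, and $\rel(\sigma,U)$ denotes the number of related vertices. We say that $\sigma$ is {\em hit} if some pivot is both before and after it.

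\begin{lemma}\label{lem:filter}
Let $\sigma$ be a path in a convex set $U$, and run $\textsc{Filter}(U,p)$.
\begin{enumerate}
\item If $\sigma$ is not hit, then none of its vertices is dropped, and the classes cut it into at most $k+1$ subpaths, called pieces, where $k$ is the number of pivots related to $\sigma$.
\item Let $Y$ be the sum of $\rel(\sigma',U')$ over all pieces $\sigma'$, where $U'$ is the class of $\sigma'$, and let $Y=0$ if $\sigma$ is hit. Then $\E[Y]\leq 4/p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A pivot that is strongly connected to a vertex of $\sigma$ hits $\sigma$, so nothing is dropped. A pivot that is after $\sigma$ but not before it reaches no vertex of $\sigma$, and is reached by a prefix of $\sigma$. It therefore causes at most one change of signature along $\sigma$. Pivots before $\sigma$ are symmetric, and unrelated pivots cause no change.

(2) Write $\sigma=(y_0,\ldots,y_\ell)$, and let $X$ be the set of vertices after $\sigma$. For $x\in X$, let $\lambda(x)$ be the largest $i$ with $y_i\rt x$. For $x,r\in X$, say that $r$ {\em eliminates} $x$ if
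\[r\rt x,\qquad\text{or}\qquad \lambda(r)\geq\lambda(x)\text{ and }x\not\rt r.\]
This relation satisfies the assumption of Lemma~\ref{lem:reduce}. To see this, name the two vertices so that $\lambda(r)\geq\lambda(x)$. If $x\rt r$ then $x$ eliminates $r$, and otherwise $r$ eliminates $x$.

Suppose that $\sigma$ is not hit. Consider a piece $\sigma'$ starting at $y_i$, and a vertex $x$ in its class that is after $\sigma'$. Then $x\in X$, $\lambda(x)\geq i$, and $x$ has the same signature as $y_i$. We claim that no pivot $r\in X$ eliminates $x$. If $r\rt x$, then also $r\rt y_i$, and $r$ would hit $\sigma$. If $\lambda(r)\geq\lambda(x)\geq i$, then $y_i\rt r$, and so $x\rt r$. This proves the claim.

By convexity, different pieces lie in different classes, so no vertex is counted for two pieces. By Lemma~\ref{lem:reduce}, vertices that are after their piece contribute at most $2/p$ to $\E[Y]$. The same argument in the reverse graph applies to vertices that are before their piece.
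\end{proof}

The point of the second part is that the bound $4/p$ is shared by all the pieces, however many there are.

\begin{algorithm}[t]
\caption{One trial of the $\alpha$-approximation algorithm.}\label{alg:main}
\SetKwProg{procedure}{Procedure}{}{}
\procedure{$\textsc{Filter}(U,p)$}{
  Let $Q\subseteq U$ contain each vertex independently with probability $p$.\;
  \lForEach{$r\in Q$}{run BFS to and from $r$ in $G[U]$.}
  Drop the vertices that are strongly connected to a vertex of $Q$.\;
  Return the remaining vertices of $U$, grouped by signature.\;
}
\procedure{$\textsc{ReachDiamApprox}(G,\alpha)$}{
  $\Pi_0\leftarrow\{V\}$\;
  \lForEach{$i$ from $1$ to $L$}{$\Pi_i\leftarrow\bigcup_{U\in\Pi_{i-1}}\textsc{Filter}(U,p_i)$}
  \ForEach{$U\in\Pi_L$ and $u\in U$}{
    With probability $q$, run BFS from $u$ in $G[U]$.\;
  }
  Return the maximum of $1$ and the largest distance found by any BFS.\;
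}
\end{algorithm}

\subsection{Parameters and running time.}
Let $t=2^{\lceil\sqrt{\log n}\rceil}$, and let $L\geq 0$ be the smallest integer with $t(3t)^{L+1}>\alpha/32$. Then $L=O(\sqrt{\log n})$. Set
\[p_i=t^{2i}/n\quad(0\leq i\leq L),\qquad q=\min\{1,8/\alpha\}.\]
If $L\geq1$, then $t(3t)^L\leq\alpha/32$. In all cases $p_L\leq\alpha^2/n\leq 1$.

For a vertex $v$, let $\rho_i(v)$ be the number of vertices related to $v$ in its class of $\Pi_i$, or $0$ if $v$ has been dropped. We have $\rho_0(v)\leq n=1/p_0$. For $i\geq 1$, Lemma~\ref{lem:filter} applied to the one-vertex path $v$ gives $\E[\rho_i(v)]\leq 4/p_i$.

A search inside a class scans the edges at $v$ only if its source is related to $v$. So the searches of level $i+1$ take expected time
\[O\Big(\sum_v (1+\deg(v))\cdot p_{i+1}\cdot 4/p_i\Big)=O(t^2m).\]
Grouping by signature and building the induced subgraphs fit within the same bound, by standard partition refinement. In the same way, the final searches take $O(qm/p_L)$ expected time. The choice of $L$ gives $t^L>\alpha/(96\,t^2\,3^L)$, and hence
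\[\frac{qm}{p_L}\leq\frac{8}{\alpha}\cdot\frac{mn}{t^{2L}}=O\Big(t^4\,9^L\cdot\frac{mn}{\alpha^3}\Big).\]
One trial therefore takes $(m+mn/\alpha^3)\cdot2^{O(\sqrt{\log n})}$ expected time.

\subsection{Long pieces survive.}
If $\alpha<8$, then $L=0$ and $q=1$, and the output is exact. If $D\leq\alpha$, then an output of $1$ is good enough. So assume that $D>\alpha\geq 8$. Fix a shortest path $P$ with $D$ edges, and let $h=\lceil D/\alpha\rceil$. Note that $h\leq 2D/\alpha\leq D/4$. We want some search to find a distance of at least $h$.

We follow $P$ through the levels. The only {\em segment} of level $0$ is $P$. The segments of level $i$ are the pieces with at least $2h$ edges that arise from those segments of level $i-1$ that are not hit. Shorter pieces are {\em abandoned}.

If a segment from $a$ to $b$ is ever hit by a pivot $r$, then we are done. The segment is a shortest path, so $d(a,r)+d(r,b)\geq d(a,b)\geq 2h$, and one of the two searches of $r$ finds a distance of at least $h$.

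Let $K_i$ be the sum, over the segments of level $i-1$, of the number of level-$i$ pivots in the segment's class that are related to it. Let $K=K_1+\cdots+K_L$.

\begin{claim}\label{claim:cuts}
With probability at least $3/4$, we have $K+1\leq\alpha/8$.
\end{claim}

\begin{proof}
If $L=0$, then $K=0$ and there is nothing to prove. Otherwise let $A_i=1+\E[K_1+\cdots+K_i]$. By the first part of Lemma~\ref{lem:filter}, the expected number of segments of level $i$ is at most $A_i$. We have $A_0=1$ and $A_1\leq 1+p_1n=1+t^2$.

Let $1\leq i<L$. By the second part of Lemma~\ref{lem:filter}, the sum of $\rel(\sigma,U)$ over the segments $\sigma$ of level $i$, each in its class $U$, has expectation at most $4A_{i-1}/p_i$. The pivots of level $i+1$ are sampled independently of these segments, with probability $p_{i+1}=t^2p_i$. Hence
\[A_{i+1}\leq A_i+4t^2A_{i-1}.\]
Since $3t+4t^2\leq(3t)^2$, induction gives $A_i\leq t(3t)^i$. Thus $\E[K+1]=A_L\leq\alpha/32$, and the claim follows from Markov's inequality.
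\end{proof}

The recurrence skips a level. As a result, the number of cuts in $P$ grows only about as fast as the square root of the sampling rate.

\paragraph{Putting it all together.}
Suppose that no segment is hit and that $K+1\leq\alpha/8$. The abandoned pieces and the segments of level $L$ partition the vertices of $P$ into at most $K+1$ parts. Every abandoned piece has at most $2h$ vertices, so together they have at most $(\alpha/8)(4D/\alpha)=D/2$ vertices. The segments of level $L$ therefore contain more than $D/2$ vertices.

Call a vertex of such a segment {\em good} if at least $h$ edges of the segment follow it. Each segment has at least $2h+1$ vertices, so more than half of them are good. This gives more than $D/4>\alpha/4$ good vertices. A BFS from a good vertex within its class finds a distance of at least $h$. The probability that no good vertex becomes a source is at most $(1-8/\alpha)^{\alpha/4}\leq e^{-2}$.

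A trial thus fails with probability at most $1/4+e^{-2}<1/2$. Returning the best of $O(\log n)$ independent trials proves Theorem~\ref{thm:upper}.\hfill$\Box$

\section{Weighted Graphs of Small Width.}\label{sec:width}
Here we prove the first part of Theorem~\ref{thm:width}. Let $G$ have width $w$ and nonnegative edge weights. The {\em condensation} of $G$ is the DAG of its strongly connected components.

\begin{lemma}\label{lem:chain}
Let $S_1,\ldots,S_\ell$ be a path in the condensation of $G$. In $\tO(m)$ time we can compute a finite distance of $G$ that is at least $d(u,x)/2$ for all $u\in S_1\cup\cdots\cup S_\ell$ and all $x$ with $u\rt x$.
\end{lemma}

\begin{proof}
Pick $v_i\in S_i$ for each $i$. For each $x$ reachable from $v_1$, let $\lambda(x)$ be the largest $i$ with $v_i\rt x$. These values can be found in $O(m)$ time by searching from $v_\ell,v_{\ell-1},\ldots,v_1$ in turn and skipping visited vertices. They never decrease along an edge, and $\lambda(u)=i$ for $u\in S_i$. So for every interval $I$ of indices, the set $U_I=\{x~|~\lambda(x)\in I\}$ is convex.

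Starting from $I=\{1,\ldots,\ell\}$, take the median $c$ of $I$, run Dijkstra's algorithm to and from $v_c$ in $G[U_I]$, and recurse on the two intervals that form $I\setminus\{c\}$. Return the largest distance found. The sets $U_I$ at any one depth are disjoint, so this takes $\tO(m)$ time.

Let $u\in S_i$ and $u\rt x$, so that $i\leq\lambda(x)$. Consider the shallowest call whose median satisfies $i\leq c\leq\lambda(x)$. In this call $u,x\in U_I$ and $u\rt v_c\rt x$. It computes both $d(u,v_c)$ and $d(v_c,x)$, whose sum is at least $d(u,x)$.
\end{proof}

By Dilworth's theorem the condensation can be covered by $w$ paths. Repeatedly choose a path containing the most uncovered components, which takes $O(m)$ time by dynamic programming. Each choice covers at least a $1/w$ fraction of what is left, so $O(w\log n)$ paths cover everything. Applying Lemma~\ref{lem:chain} to each of them gives a $2$-approximation in $\tO(wm)$ time.

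\section{Hardness}\label{sec:hardness}
We use the following hypothesis of Impagliazzo and Paturi \cite{ip}, in its usual randomized form.

\begin{hypothesis}[SETH]
For every $\delta>0$ there is an integer $k$ such that no randomized algorithm decides the satisfiability of $N$-variable $k$-CNF formulas in $O(2^{(1-\delta)N})$ time.
\end{hypothesis}

The graph in our reduction has $C+1$ levels, and each assignment corresponds to a straight line through all of them. Following a line one level at a time is slow. We add two kinds of bypasses: one for lines whose assignment falsifies a clause, and one for paths that are not straight. A convexity argument shows that neither kind helps on the line of a satisfying assignment.

\begin{lemma}\label{lem:gap}
Fix an integer $d\geq 2$. Let $\varphi$ be a CNF formula with $2db$ variables and $M$ clauses, let $R=2^b$, and let $C\geq 1$ be an integer. We can build an unweighted DAG $G$ with $O((M+1)((C+1)R)^{d+5})$ nodes and edges, in time near-linear in this bound, such that:
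\begin{itemize}
\item if $\varphi$ is unsatisfiable, then $D(G)<3d$;
\item if $\varphi$ is satisfiable, then $D(G)\geq Cd$.
\end{itemize}
\end{lemma}

\subsection{The construction.}
Write $[R]=\{0,\ldots,R-1\}$. Split the variables into $d$ blocks of $2b$ variables each, and identify the assignments of a block with the pairs $(p,\theta)\in[R]^2$. A full assignment is then a pair of vectors $p,\theta\in[R]^d$. An assignment of block $a$ {\em misses} a clause if it makes none of that clause's literals true. A full assignment falsifies a clause exactly when all $d$ of its blocks miss it.

A {\em state} is a pair $(x,z)$ with $x\in[(C+1)R]^d$ and $z\in\{0,\ldots,CdR^2\}$. For each {\em level} $i\in\{0,\ldots,C\}$ and each state, $G$ has a {\em main vertex} $(i,x,z)$.

All edges belong to {\em lanes}. A lane from level $i$ to level $j>i$ has {\em span} $\ell=j-i$ and consists of layers $0,\ldots,d$, each a copy of the set of states. Layer $0$ is the set of main vertices of level $i$, and layer $d$ is that of level $j$. The other layers are private to the lane. Step $a\in\{1,\ldots,d\}$ of the lane goes from layer $a-1$ to layer $a$. It has an edge
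\[(x,z)\longrightarrow(x+s\,e_a,\ z+u)\]
for each {\em allowed move} $(s,u)$ of nonnegative integers that results in a state. Here $e_a$ is the $a$th unit vector. There are three kinds of lanes.
\begin{itemize}
\item {\bf Slow lanes.} For each $i<C$ there is one slow lane from level $i$ to level $i+1$. Its allowed moves are $(\theta,\theta^2)$ for $\theta\in[R]$.
\item {\bf Clause lanes.} For each $i<j$ and each clause there is one lane. In step $a$, from state $(x,z)$, it allows $(\ell\theta,\ell\theta^2)$ for every $\theta\in[R]$ such that the assignment $((x_a-i\theta)\bmod R,\ \theta)$ of block $a$ misses the clause.
\item {\bf Slack lanes.} For each $i<j$ and each $a^*\in\{1,\ldots,d\}$ there is one lane. In step $a^*$ it allows all $(s,u)$ with $u>s^2/\ell$. In the other steps it allows all $(s,u)$ with $u\geq s^2/\ell$.
\end{itemize}

Every lane leads to a higher level, so $G$ is a DAG. There are at most $(C+1)^2(M+d+1)$ lanes. Each has $d$ steps and $((C+1)R)^d(CdR^2+1)$ states per layer. A state has at most $(C+1)R(CdR^2+1)$ moves in any one step. As $d$ is a constant, multiplying these gives the size bound in Lemma~\ref{lem:gap}.

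\subsection{Proof of the gap.}
A path between two main vertices is a sequence of complete lanes. Call it {\em straight with direction} $\theta\in[R]^d$ if it uses no slack lane, and every lane it uses, of span $\ell$, makes the move $(\ell\theta_a,\ell\theta_a^2)$ in step $a$ for all $a$.

\begin{claim}\label{claim:rigid}
Consider a path from a main vertex of level $i$ to one of level $j>i$. Let $(s_a,u_a)$ be the sum of the moves it makes in step $a$ of its lanes. Then $u_a\geq s_a^2/(j-i)$ for every $a$. If equality holds for every $a$, then the path is straight, with direction given by $\theta_a=s_a/(j-i)$.
\end{claim}

\begin{proof}
Let the lanes have spans $\ell_1,\ell_2,\ldots$, which sum to $j-i$, and let the $r$th lane make the move $(s_{a,r},u_{a,r})$ in step $a$. In all three kinds of lanes $u_{a,r}\geq s_{a,r}^2/\ell_r$. By the Cauchy--Schwarz inequality,
\[u_a\ \geq\ \sum_r\frac{s_{a,r}^2}{\ell_r}\ \geq\ \frac{\big(\sum_r s_{a,r}\big)^2}{\sum_r\ell_r}\ =\ \frac{s_a^2}{j-i}.\]
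If the path uses a slack lane, then the first inequality is strict for some $a$. So in the case of equality only slow lanes and clause lanes are used, and each ratio $s_{a,r}/\ell_r$ lies in $[R]$. Equality in the second inequality forces this ratio to be the same for all $r$.
\end{proof}

\paragraph{The unsatisfiable case.}
Suppose that $(i,x,z)$ reaches $(j,x',z')$, where $j>i$. We show that a single lane connects them. Take any path between them, and let $(s_a,u_a)$ be as in Claim~\ref{claim:rigid}. Starting from $(x,z)$ and making the moves $(s_1,u_1),\ldots,(s_d,u_d)$ in order leads to $(x',z')$. All intermediate pairs are states, since their coordinates lie between those of $(x,z)$ and $(x',z')$. It remains to find a lane from $i$ to $j$ that allows these moves.

If $u_{a^*}>s_{a^*}^2/(j-i)$ for some $a^*$, then the slack lane for $a^*$ allows them. Otherwise the path is straight, with some direction $\theta$. Let $p_a=(x_a-i\theta_a)\bmod R$. The assignment $(p,\theta)$ falsifies some clause, and every block of it misses that clause. The $a$th coordinate of the state is still $x_a$ when step $a$ begins, so the lane of this clause allows all $d$ moves.

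Hence any two main vertices at finite distance are at distance at most $d$. Any path in $G$ has at most $d-1$ edges before its first main vertex and at most $d-1$ after its last, and a path without main vertices has fewer than $d$ edges. So $D(G)\leq 3d-2$.

\paragraph{The satisfiable case.}
Let $(p,\theta)$ satisfy $\varphi$, and consider the main vertices
\[v_i=\Big(i,\ p+i\theta,\ i\sum_a\theta_a^2\Big),\qquad i=0,\ldots,C.\]
They exist because $p_a+C\theta_a<(C+1)R$ and $C\sum_a\theta_a^2\leq CdR^2$. A slow lane leads from each $v_i$ to $v_{i+1}$, so $v_0\rt v_C$.

Now take any path from $v_0$ to $v_C$. It has $s_a=C\theta_a$, so Claim~\ref{claim:rigid} gives $u_a\geq C\theta_a^2$ for all $a$. On the other hand $\sum_a u_a=C\sum_a\theta_a^2$, because this is the total change in $z$. So equality holds for every $a$, and the path is straight with direction $\theta$. In particular, its main vertices are among the $v_i$.

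If the path entered a clause lane at $v_i$, then for every $a$ the assignment
\[\big((p_a+i\theta_a-i\theta_a)\bmod R,\ \theta_a\big)=(p_a,\theta_a)\]
would miss that clause. This is impossible, as $(p,\theta)$ satisfies $\varphi$. The path therefore consists of $C$ slow lanes, and $d(v_0,v_C)=Cd$. This proves Lemma~\ref{lem:gap}.\hfill$\Box$

\subsection{Choosing the parameters.}
\begin{lemma}\label{lem:instance}
Fix integers $d\geq 9$ and $k$. For all sufficiently large $b$, and $R=2^b$, a $k$-CNF formula on $2db$ variables can be turned in $\tO(R^{d+8})$ time into an unweighted DAG with exactly $R^{d+8}$ nodes and with in-degrees and out-degrees at most $2$. Its reachability diameter is $O(\log R)$ if the formula is unsatisfiable, and at least $R^{1/d}$ otherwise.
\end{lemma}

\begin{proof}
After removing duplicates the formula has $O(\log^k R)$ clauses. Apply Lemma~\ref{lem:gap} with $C=\lceil R^{1/d}\rceil$, and then Lemma~\ref{lem:degree}. Since $(1+1/d)(d+5)\leq d+7$, the resulting graph has $O(R^{d+7}\log^k R)$ nodes. Pad it with isolated vertices.
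\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Define $d$ by $d+8=\lfloor 16/\eps\rfloor+1$. Then $d\geq 9$ and $16/\eps<d+8\leq 17/\eps$. Given a $k$-CNF formula, add fewer than $2d$ dummy variables so that it has $N=2db$ variables, and apply Lemma~\ref{lem:instance}. The graph has $n=R^{d+8}$ nodes, and $2^N=R^{2d}$.

The ratio between the two cases is $\Omega(n^{1/(d(d+8))}/\log n)$. As $d(d+8)<289/\eps^2$, this exceeds $n^{\eps^2/300}$ for large $n$. So the supposed approximation algorithm decides satisfiability. The total time is $\tO(R^{d+8}+R^{(d+8)(2-\eps)})$, and both exponents are smaller than $2d$. This is $O(2^{(1-\delta)N})$ for some $\delta>0$ that does not depend on $k$, contradicting SETH.
\end{proof}

\begin{proof}[Proof of the second part of Theorem~\ref{thm:width}]
Choose $d\geq 9$ with $8/(d+8)<\eps$, and any $\gamma<\beta/(d(d+8))$. Consider a $k$-CNF formula on $N$ variables. For an integer $b$, write $R=2^b$, $W=R^{d+8}$ and $J=2^{N-2db}$. Take the largest $b$ for which $W\leq(JW)^\beta$. Then $J\geq1$ and $W=\Theta((JW)^\beta)$.

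Fix the first $N-2db$ variables in all $J$ possible ways, and apply Lemma~\ref{lem:instance} to the resulting formulas. This gives DAGs $G_1,\ldots,G_J$ with $W$ nodes each. Add new vertices $g_0,\ldots,g_J$. For each $j$, add edges from $g_{j-1}$ to every vertex of $G_j$, and from every vertex of $G_j$ to $g_j$. Also add an edge from $g_j$ to $g_{j'}$ whenever $j'-j$ is a power of $2$.

The result is a DAG with $n=JW+J+1$ nodes and $O(JW+J\log J)=O(n)$ edges. For any two vertices that are not in the same $G_j$, one reaches the other within $O(\log n)$ edges. So the width is at most $W\leq n^\beta=w$. No path leaves a graph $G_j$ and returns to it, so distances inside $G_j$ are unchanged. Hence the reachability diameter is $O(\log n)$ if the formula is unsatisfiable, and $\Omega(n^{\beta/(d(d+8))})$ otherwise. An $n^\gamma$-approximation distinguishes the two cases.

Finally, $w=\Theta(W)$ and $W\leq n$, so
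\[2^N=JR^{2d}=JW^{2-16/(d+8)}=\Omega\big((wn)^{1-8/(d+8)}\big).\]
Also $2^N=\Omega(nR^{d-8})$, where $R=n^{\Omega(1)}$. Both the $O((wn)^{1-\eps})$ time of the algorithm and the $\tO(n)$ time of the construction are therefore $O(2^{(1-\delta)N})$, for some $\delta>0$ that does not depend on $k$. This contradicts SETH.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ab} A.~Abboud and G.~Bodwin. The 4/3 additive spanner exponent is tight. {\em J. ACM}, 64(4), 2017.
\bibitem{brsvw} A.~Backurs, L.~Roditty, G.~Segal, V.~Vassilevska Williams, and N.~Wein. Towards tight approximation bounds for graph diameter and eccentricities. In {\em Proc. STOC}, 2018.
\bibitem{bals} B.~Bals, J.~Blikstad, D.~Dadush, Y.~Nazari, and J.~Schmidt. Revisiting diameter in directed graphs. arXiv:2606.08217, 2026.
\bibitem{behrend} F.~A. Behrend. On sets of integers which contain no three terms in arithmetical progression. {\em Proc. Nat. Acad. Sci.}, 32(12), 1946.
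\bibitem{clrs} S.~Chechik, Y.~P. Liu, O.~Rotem, and A.~Sidford. Constant girth approximation for directed graphs in subquadratic time. In {\em Proc. STOC}, 2020.
\bibitem{cz} S.~Chechik and T.~Zhang. Constant approximation of min-distances in near-linear time. In {\em Proc. FOCS}, 2022.
\bibitem{dvw} M.~Dalirrooyfard and V.~Vassilevska Williams. Conditionally optimal approximation algorithms for the girth of a directed graph. In {\em Proc. ICALP}, 2020. arXiv:2004.11445.
\bibitem{dw} M.~Dalirrooyfard and N.~Wein. Tight conditional lower bounds for approximating diameter in directed graphs. In {\em Proc. STOC}, 2021.
\bibitem{fineman} J.~T. Fineman. Nearly work-efficient parallel algorithm for digraph reachability. In {\em Proc. STOC}, 2018.
\bibitem{hesse} W.~Hesse. Directed graphs requiring large numbers of shortcuts. In {\em Proc. SODA}, 2003.
\bibitem{ip} R.~Impagliazzo and R.~Paturi. On the complexity of $k$-SAT. {\em J. Comput. Syst. Sci.}, 62(2), 2001.
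\bibitem{jls} A.~Jambulapati, Y.~P. Liu, and A.~Sidford. Parallel reachability in almost linear work and square root depth. In {\em Proc. FOCS}, 2019.
\bibitem{kirk} Y.~Kirkpatrick. Improved approximation of min-distances in near-linear time. arXiv:2607.09588, 2026.
\bibitem{li} R.~Li. Settling SETH vs.\ approximate sparse directed unweighted diameter (up to (NU)NSETH). In {\em Proc. STOC}, 2021.
\bibitem{lvwx} K.~Lu, V.~Vassilevska Williams, N.~Wein, and Z.~Xu. Better lower bounds for shortcut sets and additive spanners via an improved alternation product. In {\em Proc. SODA}, 2022.
\bibitem{rv} L.~Roditty and V.~Vassilevska Williams. Fast approximation algorithms for the diameter and radius of sparse graphs. In {\em Proc. STOC}, 2013.
\end{thebibliography}

\section{Appendix}
\subsection{Omitted proofs}
\begin{proof}[Proof of Lemma~\ref{lem:degree}]
For each vertex $v$, create a balanced binary tree directed away from $v$, with one leaf for each out-edge of $v$. Create another one directed towards $v$, with one leaf for each in-edge. Replace each edge $(v,v')$ by an edge from its leaf in the out-tree of $v$ to its leaf in the in-tree of $v'$. The new graph $G'$ is acyclic, has $O(m+n)$ nodes, and has in-degrees and out-degrees at most $2$.

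Each edge of $G$ now corresponds to a path with between $1$ and $\Lambda=O(\log m)$ edges, and every path of $G'$ between original vertices is a concatenation of such paths. So reachability among the original vertices is unchanged, and each finite distance between them is multiplied by a factor between $1$ and $\Lambda$. In particular $D(G')\geq D(G)$.

Any path of $G'$ has at most $\Lambda$ edges before its first original vertex and at most $\Lambda$ after its last. If it contains no original vertex, it has at most $\Lambda$ edges in total. Hence $D(G')\leq(D(G)+2)\Lambda$.
\end{proof}

\end{document}
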